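\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Rs}{R^{\star}}
\newcommand{\calL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title{Lower Bounds for Coded Caching\\ Beyond the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching lets a server with $N$ files satisfy $K$ cache-equipped users with far less traffic than conventional caching. The optimal rate is unknown in general, and the best guarantee to date places it within a factor of $2.00884$ of an achievable rate. In this work we derive lower bounds from a sequence of demands in which the users slide along the library, one file at a time. With no restriction on the scheme, these bounds reduce the multiplicative gap to $9/5$ for all parameters, and asymptotically to $3/2$ when the caches are small relative to the library and the coded caching gain is large. For three broad classes of schemes we close the gap, for every number of users and every cache size. The Maddah-Ali--Niesen rate is optimal among schemes that code each file separately if $N\ge K$, among schemes that transmit only functions of the requested files if $N\ge K(K+1)/2$, and among schemes with arbitrary linear placement as $N\to\infty$.
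\end{abstract}

\section{Introduction}
Video and software providers send the same popular content to many clients, and most requests arrive within a few busy hours. Memory placed near the clients allows part of this traffic to be moved to quieter times. In a conventional system, the saving is simply the fraction of a requested file that the client already holds.

Maddah-Ali and Niesen \cite{mn} showed that much more can be saved, because one coded transmission can be useful to many clients at once. Their model has a server with $N$ files and $K$ users on a shared link, and it runs in two phases.
\begin{itemize}
\item {\it Placement phase:} Before the requests are known, each user stores a function of the library whose size is that of $M$ files.
\item {\it Delivery phase:} Each user names a file. The server broadcasts one signal, whose size is that of $R$ files, and every user must decode from this signal and its own cache.
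\end{itemize}
The smallest possible $R$ is not known. It was determined within a factor of $12$ in \cite{mn}, within a factor of $4$ by Ghasemi and Ramamoorthy \cite{gr}, and within a factor of $2.00884$ by Yu, Maddah-Ali and Avestimehr \cite{yma2}. The bounds of \cite{yma2} lose a factor approaching two when the caches are small and the users are many, even if the library is arbitrarily large.

Our main contribution is an information inequality that goes past this factor. It compares what different users learn from one short sequence of delivery signals, and its terms cancel when it is summed over the users. It yields a multiplicative gap of $9/5$ for arbitrary schemes, and the exact rate for wide classes of schemes with coded placement.

Section \ref{sec:background} describes the model, earlier work and our results. Section \ref{sec:lower} develops the lower bound, and Section \ref{sec:gap} derives the multiplicative gap. Section \ref{sec:variants} treats the restricted classes of schemes. Section \ref{sec:comparison} compares our bounds with existing ones, and Section \ref{sec:conclusions} lists what remains open.

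\section{Background, Related Work and Summary of Contributions}
\label{sec:background}
Let $[m]=\{1,\dots,m\}$. The files $W_1,\dots,W_N$ are independent and uniform on $[2^F]$. The cache $Z_k$ of user $k\in[K]$ is a function of the files with at most $MF$ bits, where $0\le M\le N$. For each demand $d\in[N]^K$, the signal $X_d$ is a function of the files with at most $RF$ bits, and user $k$ estimates $W_{d_k}$ from $(X_d,Z_k)$. The pair $(M,R)$ is achievable if the largest error probability, over all demands and users, can be made arbitrarily small. We write $\Rs(M)$ for the infimum of the achievable rates. For a set $A$ we write $W_A=(W_n)_{n\in A}$ and $Z_A=(Z_k)_{k\in A}$. Throughout,
\[
\mu=M/N,\qquad J=\min(N,K),\qquad t=J\mu .
\]

For $K\le N$, the scheme of \cite{mn} achieves the convex piecewise linear function $R_C(M)$ that equals $(K-t)/(t+1)$ at $t=0,1,\dots,K$. Its $n$-th piece joins $t=n-1$ to $t=n$, so that
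\begin{equation}
\label{eq:RC}
R_C(M)=\max_{n\in[K]}\ \frac{nK-\binom n2-\binom{K+1}2\mu}{\binom{n+1}2}.
\end{equation}
For general $N$ and $K$, let $R_u(M)$ be the rate achieved in \cite{yma1}, which is optimal under uncoded placement. It equals $R_C(M)$ when $K\le N$, and by \cite[Sec.~IV-A]{yma2} it always satisfies
\begin{equation}
\label{eq:RD}
R_u(M)\le R_D(M):=\sum_{j=1}^J(1-\mu)^j=\frac{1-\mu}{\mu}\bigl(1-(1-\mu)^J\bigr).
\end{equation}
As in \cite{yma2}, the multiplicative gap is the ratio $R_u/\Rs$.

We use two known lower bounds. The first is the cutset bound of \cite{mn},
\begin{equation}
\label{eq:cutset}
\Rs(M)\ge s-\frac{sM}{\lfloor N/s\rfloor},\qquad s\in[J].
\end{equation}
The second is the following.
\begin{lemma}[{\cite[Theorem 2 and Sec.~IV-A]{yma2}}]
\label{lem:yma}
The point $(M,\Rs(M))$ lies on or above the lower convex envelope of $(0,J)$ and the points
\begin{equation}
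\label{eq:points}
\Bigl(\frac{N-\ell+1}{s},\ \frac{s-1}2+\frac{\ell(\ell-1)}{2s}\Bigr),\qquad 1\le\ell\le s\le J.
\end{equation}
Moreover, if $s\in[J]$, $a\in[0,1]$ and $\binom s2+as\le N$, then
\begin{equation}
\label{eq:ymaline}
\Rs(M)\ge s-1+a-\Bigl(\binom s2+as\Bigr)\mu .
\end{equation}
\end{lemma}

\subsection{Related work}
The gap of $4$ in \cite{gr} was obtained by labeling the leaves of a directed tree with caches and signals. It was reduced to $2.315$ in \cite{wbw} and to $2.00884$ in \cite{yma2}. Both of these works reveal the caches one after another and count what each new user decodes (see also \cite{wlg}). The constant $2.00884$ is still the one quoted in recent work \cite{tuninetti}. For $N\ge K(K+1)/2$, a gap of $2$ is proved in \cite{yma2}. A second bound in that paper matches the pieces of \eqref{eq:RC} with $n$ roughly $K/2$ or larger when $N$ is large. This shows that $R_C$ is optimal as $N\to\infty$ when $K\le5$.

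Under uncoded placement the optimal rate is known exactly \cite{wtp,yma1}. Coded placement can be strictly better when the library is small \cite{cfl,tc,gv}. Exact results that allow it cover small systems \cite{tian} or the ends of the memory range \cite{krj}. Converses for linear schemes with $N=K=3$ appear in \cite{cx,ft}, and a converse for row-wise placement appears in \cite{tuninetti}. Coding within each file was used for decentralized caching in \cite{wu}.

Several of our ingredients come from this literature. The reduction to symmetric entropies is from \cite{tian}, and the step that reveals one more cache is that of \cite{wlg,wbw,yma2}. Cyclically shifted demands are used in \cite{krj}, and the second bound of \cite{yma2} also lets users run through the library. What is new here is the cancellation in Lemma \ref{lem:slide}, its combination with the cache-by-cache argument, and the treatment of linear placement.

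\subsection{Summary of our contributions}
\begin{itemize}
\item For all $N$, $K$ and $M$, and with no restriction on the scheme, $R_u(M)\le\frac95\Rs(M)$ (Theorem \ref{thm:gap}).
\item The gap is at most $\frac32+o(1)$ when $\mu\to0$ and $t\to\infty$ (Corollary \ref{cor:32}). This is the regime in which the bounds of \cite{yma2} lose a factor of two.
\item The rate $R_C(M)$ is exactly optimal among schemes that code each file separately, for all $N\ge K$. It is also exactly optimal among schemes whose signals depend only on the requested files, for all $N\ge K(K+1)/2$ (Theorem \ref{thm:local}). In both classes the codes may be nonlinear.
\item With arbitrary linear placement, which may mix files, and arbitrary delivery, the optimal rate converges to $R_C(M)$ as $N\to\infty$, for every $K$ and uniformly in $M$ (Theorem \ref{thm:linear}).
\end{itemize}
The strongest statement one could hope for is that $R_C$ is optimal as $N\to\infty$ among all schemes. We neither prove nor disprove this, and we do not claim that the constants $9/5$ and $3/2$ are best possible.

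\section{Lower Bound on $\Rs(M)$}
\label{sec:lower}
The cancellation behind our bound is already visible with three users. Entropies are measured in files.
\begin{example}
\label{ex:three}
Let $N=K=3$ and assume error-free decoding. Put $X_0=X_{123}$, $X_1=X_{231}$, and
\[
v_0(m)=H(X_0|W_{[m]}),\qquad v_1(m)=H(X_1|X_0,W_{[m]}).
\]
User 1 decodes $W_1$ and then $W_2$, user 2 decodes $W_2$ and then $W_3$, and user 3 starts with $W_3$. Hence
\begin{align*}
v_0(0)+v_1(1)&\ge H(X_0,X_1|Z_1)\ge H(W_{[3]}|Z_1)-H(W_3|X_0,X_1,W_{[2]})\\
&=2-H(Z_1)+v_0(2)+v_1(2),\\
v_0(1)+v_1(2)&\ge H(X_0,X_1|Z_2,W_1)=2-H(Z_2|W_1),\\
v_0(2)&\ge H(X_0|Z_3,W_{[2]})=1-H(Z_3|W_{[2]}).
\end{align*}
When we add these, $v_0(2)$ and $v_1(2)$ cancel. The three remaining $v$-terms are each at most $R$, so
\[
3R+H(Z_1)+H(Z_2|W_1)+H(Z_3|W_{[2]})\ge5 .
\]
If each cache devotes a third of its memory to each file, this reads $3R+2M\ge5$, which is a piece of $R_C$.
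\end{example}

In the example, user $k$ is charged only for the part of its cache that concerns the files $k,\dots,K$. On average this is about half of the cache, which is where a factor of two is gained. The gain is lost if revealing files does not reduce the entropy of a cache. In that case, however, individual files remain uncertain given the cache, and this strengthens the cache-by-cache argument. Lemma \ref{lem:rec} below balances the two effects. We first remove the error terms and the asymmetries.

\begin{definition}
An $(N,K,M,R)$ {\it profile} is a function $H$ on the subsets of the symbols $\{W_n\}\cup\{Z_k\}\cup\{X_d\}$ that is monotone, submodular and zero on the empty set, and that has the following properties. Conditional entropy and mutual information are defined from $H$ in the usual way.
\begin{itemize}
\item $H(W_A)=|A|$ for $A\subseteq[N]$, and $H(Z_k|W_{[N]})=H(X_d|W_{[N]})=0$.
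\item $H(Z_k)\le M$, $H(X_d)\le R$ and $H(W_{d_k}|X_d,Z_k)=0$.
\item $H$ is invariant under permutations $\pi$ of the users and $\sigma$ of the files. These act by $W_n\mapsto W_{\sigma(n)}$, $Z_k\mapsto Z_{\pi(k)}$ and $X_d\mapsto X_{d'}$, where $d'_{\pi(k)}=\sigma(d_k)$.
\end{itemize}
\end{definition}

\begin{claim}
\label{clm:profile}
If $(M,R)$ is achievable, then an $(N,K,M,R)$ profile exists.
\end{claim}
\begin{IEEEproof}
Take schemes whose error probability tends to zero, and divide their joint entropies by $F$. These are finitely many numbers in $[0,N]$, so they converge along a subsequence. By Fano's inequality the limit has the first two properties. Averaging it over all $(\pi,\sigma)$ preserves these and gives the third.
\end{IEEEproof}

The next claim reduces every system to one with as many users as files.
\begin{claim}
\label{clm:group}
Let $\alpha$ be a positive integer such that $K'=\lceil N/\alpha\rceil\le K$. An $(N,K,M,R)$ profile yields a $(K',K',K'\mu,\alpha K'R/N)$ profile.
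\end{claim}
\begin{IEEEproof}
Keep $K'$ users, and split the library into $K'$ nonempty groups of at most $\alpha$ files. Regard each group as one file. A demand for groups is met by $\alpha$ of the original signals, in which each user runs through its group. After averaging over permutations of the groups and the users, any $j$ groups have entropy $jN/K'$. Multiply the function by $K'/N$.
\end{IEEEproof}

For a profile with $K\le N$, define for $0\le s\le K$ and $m\ge0$
\[
h(s,m)=H(W_{[K]}|Z_{[s]},W_{[m]}),\qquad r_s=H(X_{1,2,\dots,K}|Z_{[s]},W_{[s]}).
\]
Here and in the next proof, $W_{[m]}$ stands for $W_{[K]}$ when $m>K$.

\begin{lemma}[Sliding demands]
\label{lem:slide}
Let $K\le N$, and suppose that $H(X_d|W_{[K]})=0$ for all $d\in[K]^K$. (This always holds when $N=K$.) Then for $0\le s<K$ and $n\ge0$,
\begin{equation}
\label{eq:slide}
\binom{n+1}2r_s\ \ge\ \sum_{m\ge s}h(s+1,m)-\sum_{m\ge s+n}h(s,m).
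\end{equation}
\end{lemma}
\begin{IEEEproof}
For $i\ge0$, let $X_i$ be the signal for the following demand. User $k\le s$ requests file $k$. User $k>s$ requests file $k+i$, reduced cyclically into $\{s+1,\dots,K\}$. Put $Y_i=(X_0,\dots,X_{i-1})$ and
\[
v_i(m)=H(X_i|Y_i,Z_{[s]},W_{[m]}).
\]
By symmetry, $0\le v_i(m)\le r_s$ for $m\ge s$. Also, $v_i(m)=0$ for $m\ge K$.

Fix $m$ with $s\le m<K$ and consider user $m+1$. Together with $W_{[m]}$, its cache and $Y_i$ determine $W_{[m+i]}$. The chain rule therefore gives
\[
H(Y_n|Z_{[s]},Z_{m+1},W_{[m]})=\sum_{i=0}^{n-1}H(X_i|Y_i,Z_{[s]},Z_{m+1},W_{[m+i]})\le\sum_{i=0}^{n-1}v_i(m+i).
\]
Since $Y_n$ is a function of $W_{[K]}$, we also have
\begin{align*}
H(Y_n|Z_{[s]},Z_{m+1},W_{[m]})&=h(s+1,m)-H(W_{[K]}|Y_n,Z_{[s]},Z_{m+1},W_{[m+n]})\\
&\ge h(s+1,m)-H(W_{[K]}|Y_n,Z_{[s]},W_{[m+n]})\\
&=h(s+1,m)-h(s,m+n)+\sum_{i=0}^{n-1}v_i(m+n).
\end{align*}
Thus $\sum_{i}[v_i(m+i)-v_i(m+n)]\ge h(s+1,m)-h(s,m+n)$. Now sum over $m$. For each $i$ the left side telescopes to $v_i(s+i)+\dots+v_i(s+n-1)\le(n-i)r_s$, and $\sum_{i=0}^{n-1}(n-i)=\binom{n+1}2$.
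\end{IEEEproof}

\subsection{A recursion over the caches}
In this subsection $N=K$. Extend $h$ by $h(0,-1)=N+1$, and define for $0\le s\le N$
\[
\eta_s=h(s,s-1)-h(s,s),\qquad G_s=\sum_{m\ge s-1}h(s,m).
\]
Thus $\eta_0=1$, $G_0=\binom{N+2}2$, and $\eta_s=H(W_s|Z_{[s]},W_{[s-1]})\in[0,1]$ for $s\ge1$. For $0\le s\le N+1$ put
\[
\rho_s=R+1-\sum_{j<s}\eta_j,\qquad g_s=N+1-sM-\sum_{j<s}\eta_j .
\]

\begin{lemma}
\label{lem:rec}
For $0\le s\le N$ we have $\eta_s\le\rho_s$ and $g_s\le h(s,s-1)$, and moreover $g_{N+1}\le0$. For every integer $n\ge1$,
\begin{align}
G_s&\ge n\,h(s,s-1)-\binom n2\eta_s &&(0\le s\le N),\label{eq:recb}\\
G_s-G_{s+1}&\ge n\,h(s,s-1)-\binom n2\rho_s &&(0\le s<N).\label{eq:reca}
\end{align}
\end{lemma}
\begin{IEEEproof}
User $s$ decodes $W_s$ from $X_{1,\dots,N}$. Hence, for $s\ge1$,
\[
r_{s-1}\ge H(X_{1,\dots,N}|Z_{[s]},W_{[s-1]})=\eta_s+r_s .
\]
Together with $r_0\le R$, this gives $r_s+\eta_s\le\rho_s$ for all $s$. Next, $h(s+1,s)\ge h(s,s)-M=h(s,s-1)-\eta_s-M$. By induction $g_s\le h(s,s-1)$, and so $g_{N+1}\le h(N,N)-M\le0$.

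The increments $h(s,m-1)-h(s,m)=H(W_m|Z_{[s]},W_{[m-1]})$ are nonincreasing in $m$, by symmetry among the files. Therefore $h(s,s-1+i)\ge h(s,s-1)-i\eta_s$ for $i\ge0$. Summing over $0\le i<n$ gives \eqref{eq:recb}. Finally, Lemma \ref{lem:slide} with $n-1$ in place of $n$ states that
\[
G_s-G_{s+1}\ge\sum_{i=0}^{n-1}h(s,s-1+i)-\binom n2r_s,
\]
and \eqref{eq:reca} follows from $r_s+\eta_s\le\rho_s$.
\end{IEEEproof}

One or two steps of the recursion give linear bounds, which we shall use for small $N$.
\begin{corollary}
\label{cor:lines}
Every $(N,N,M,R)$ profile with $N\ge2$ satisfies, for all integers $n,p\ge1$,
\begin{align}
\Bigl(\binom n2+\binom p2\Bigr)R+pM&\ge n(N+1)+pN-\binom n2-\binom{N+2}2,\label{eq:one}\\
(n^2-n+10)R+(n+10)M&\ge n(2N+1)+5(N+1)-\binom n2-\binom{N+2}2.\label{eq:two}
\end{align}
\end{corollary}
\begin{IEEEproof}
We have $\rho_0=R+1$, $\rho_1=R$, $g_1=N-M$ and $\eta_1+\eta_2\le R$. To get \eqref{eq:one}, add \eqref{eq:reca} at $s=0$ to \eqref{eq:recb} at $s=1$, the latter with $p$ in place of $n$. For \eqref{eq:two}, note that $H(Z_k|W_1)\le M-1+\eta_1$, so that $h(2,1)\ge N+1-2M-2\eta_1$. Then \eqref{eq:recb} gives $G_2\ge5h(2,1)-10\eta_2\ge5(N+1-2M)-10R$. Add \eqref{eq:reca} at $s=0$ and at $s=1$.
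\end{IEEEproof}

Running the recursion to its end gives our main lower bound.
\begin{theorem}
\label{thm:main}
Every $(N,N,M,R)$ profile satisfies
\begin{equation}
\label{eq:main1}
R\ge\frac23\cdot\frac{N+1}{M+1}-\frac34 .
\end{equation}
It also satisfies
\begin{equation}
\label{eq:main2}
R\ge\frac{N-M}{\lambda(2M+1)},
\end{equation}
with $\lambda=0.8$ if $M\ge3/2$, and with $\lambda=0.79$ if $M\ge2$. In particular, $\Rs(M)$ obeys these bounds whenever $K\ge N$.
\end{theorem}
\begin{IEEEproof}
For $g,\rho>0$, the choice $n=\lfloor g/\rho\rfloor+1$ gives $ng-\binom n2\rho\ge\frac{g^2}{2\rho}+\frac g2$. Let $\gamma_s\le g_s$ be any numbers with $\gamma_0=N+1$, and put
\[
U_s=2G_s-\gamma_s,\qquad E_s=\rho_sU_s/\gamma_s^2 .
\]
Suppose that $\gamma_s>0$. Then \eqref{eq:recb} forces $\eta_s>0$, and Lemma \ref{lem:rec} gives
\begin{equation}
\label{eq:U}
U_s\ge\frac{\gamma_s^2}{\eta_s},\qquad E_s\ge\frac{\rho_s}{\eta_s}\ge1,\qquad U_{s+1}\le U_s-\frac{\gamma_s^2}{\rho_s}-\gamma_{s+1},
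\end{equation}
where the last inequality is for $s<N$. Note that $U_0=(N+1)^2$ and $E_0=R+1$.

To prove \eqref{eq:main1}, take $\gamma_s=N+1-s(M+1)$ and put $y_s=\gamma_s/(M+1)$. We show by backward induction that $E_s\ge(8y_s+3)/12$ whenever $y_s>0$. The case $s=0$ is \eqref{eq:main1}.

If $y_s\le9/8$, the claim follows from $E_s\ge1$. Let $y=y_s>9/8$, so that $y_{s+1}=y-1>0$ and $s<N$. By \eqref{eq:U}, we have $U_{s+1}\le U_s(1-1/E_s)$ and $\rho_{s+1}\le\rho_s(1-1/E_s)$. If $E_s<(8y+3)/12$, it follows that
\[
E_{s+1}\le\frac{y^2}{(y-1)^2}\cdot\frac{(E_s-1)^2}{E_s}<\frac{y^2(8y-9)^2}{12(y-1)^2(8y+3)}<\frac{8y-5}{12}.
\]
The last step holds because $(y-1)^2(8y-5)(8y+3)-y^2(8y-9)^2=14y-15>0$. This contradicts the induction hypothesis.

The proof of \eqref{eq:main2} is a finer induction with $\gamma_s=g_s$, and it appears in the Appendix. The final assertion follows from Claims \ref{clm:profile} and \ref{clm:group} with $\alpha=1$.
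\end{IEEEproof}

\section{Multiplicative Gap between upper and lower bounds}
\label{sec:gap}
The bound \eqref{eq:main1} has the following consequence, which needs no case analysis.
\begin{corollary}
\label{cor:32}
If $K$ divides $N$ and $t$ is an integer, then $\Rs(M)\ge\frac23R_C(M)-\frac1{12}$. Along any sequence of parameters with $\mu\to0$ and $t\to\infty$, we have $\limsup R_u/\Rs\le\frac32$.
\end{corollary}
\begin{IEEEproof}
Apply Claim \ref{clm:group} with $\alpha=\lceil N/J\rceil$, and then \eqref{eq:main1}. In the first case $K'=K$, $\alpha K'=N$ and $R_C+1=(K+1)/(t+1)$. In the second case $K'\ge J/2$ and $\alpha K'\le N(1+1/J)$. Hence $K'\mu\to\infty$ and $\Rs\ge(\frac23-o(1))/\mu$, while $R_u\le1/\mu$.
\end{IEEEproof}

We now turn to a guarantee that holds for all parameters.
\begin{theorem}
\label{thm:gap}
For every coded caching system with $N$ files, $K$ users and cache size $0\le M\le N$,
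\[
\tfrac59R_u(M)\le\Rs(M)\le R_u(M).
\]
\end{theorem}

The proof uses \eqref{eq:main2} for the bulk of the parameter space, and linear bounds for small $t$ and small $J$. Since $R_C$ and $R_D$ are convex, a linear lower bound only needs to be compared with them at the two ends of an interval.

We first record a consequence of Lemma \ref{lem:yma}. Let $\omega=\sqrt{J(J+1)}$. At a point \eqref{eq:points} we have $\ell-1=N(1-s\mu)\ge J-st\ge0$. The rate at that point is therefore at least
\[
\frac{s-1}2+\frac{(J-st)(J+1-st)}{2s}=\frac{s(1+t^2)}2+\frac{\omega^2}{2s}-t\bigl(J+\tfrac12\bigr)-\tfrac12\ \ge\ \omega\sqrt{1+t^2}-t\bigl(J+\tfrac12\bigr)-\tfrac12 .
\]
The right side is convex in $t$ and is at most $J$ at $t=0$, so it is a lower bound on $\Rs(M)$. Replacing $\sqrt{1+t^2}$ by two of its tangents, we see that $\Rs(M)$ is at least each of
\[
L_1(t)=\omega\,\frac{3+4t}{5}-t\bigl(J+\tfrac12\bigr)-\tfrac12,\qquad L_2(t)=\omega\,\frac{7+24t}{25}-t\bigl(J+\tfrac12\bigr)-\tfrac12 .
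\]
Note that $\omega-J$ increases with $J$. It exceeds $0.475$ for $J\ge5$, $0.48$ for $J\ge6$, and $0.485$ for $J\ge8$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:gap}]
Only the lower bound needs proof. We consider three regions.

\subsection{Region I: $J=1$ or $\mu\ge5/9$}
The cutset bound gives $\Rs\ge1-\mu$. By \eqref{eq:RD}, we have $R_u\le1-\mu$ if $J=1$, and $R_u\le(1-\mu)/\mu\le\frac95(1-\mu)$ if $\mu\ge5/9$.

\subsection{Region II: $2\le N\le K$ and $\mu\le5/9$}
Here $J=N$ and $t=M$, and we show that $\Rs\ge\frac59R_D$. We use the fact that $(1-M/N)^N$ increases with $N$ for $N\ge M$.

{\it Case 1: $N\ge5$ and $M\le3/2$.} We have $L_1(0)\ge0.6N-0.215\ge\frac59N$ and $L_1(3/2)\ge0.3N-0.395$. The quantity $(1-\frac3{2N})^N$ exceeds $0.168$ for $N\ge5$ and exceeds $0.19$ for $N\ge9$. Hence $\frac59R_D(3/2)$ is at most $0.3082N-0.462$ for $5\le N\le8$, and at most $0.3N-0.45$ for $N\ge9$. In both cases it is below $L_1(3/2)$.

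{\it Case 2: $N\ge9$ and $M\ge3/2$.} By \eqref{eq:main2} and \eqref{eq:RD}, it suffices to show that
\[
(2M+1)(1-M/N)^N\ \ge\ 2M+1-\frac{9M}{5\lambda}.
\]
We take $\lambda=0.8$ for $M\le2$, so that the right side is $1-M/4$. We take $\lambda=0.79$ for $M\ge2$, so that it is $1-22M/79$. There is nothing to prove if $M\ge79/22$. Otherwise the left side is at least $\phi(M)=(2M+1)(1-M/9)^9$, and
\[
\phi'(M)=(1-M/9)^8(1-20M/9),\qquad \phi''(M)=(1-M/9)^7(20M-28)/9 .
\]
Thus $\phi$ is convex on $[3/2,9]$. Since $\phi(2)>0.52$ and $\phi'(2)<-0.46$, its tangent at $2$ lies above $1-M/4$ for $M\le2$. Also, $\phi(2.7)>0.258$ and $-0.2883<\phi'(2.7)<-0.2882$. The tangent at $2.7$ therefore exceeds $0.459$ at $M=2$ and is positive at $M=79/22$. It lies above $1-22M/79$ on $[2,79/22]$.

{\it Case 3: the remaining values with $N\le8$.} Table \ref{tab:small} covers these with linear bounds. In each row, the bound is at least $\frac59R_D$ at both ends of the interval.

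\begin{table}[!t]
\centering
\caption{Linear bounds for $2\le N\le8$ and $K\ge N$. The fifth column is rounded down and the sixth is rounded up. At $\mu=5/9$ we use $\frac59R_D\le\frac49$.}
\label{tab:small}
\begin{tabular}{|c|c|c|l|c|c|}
\hline
$N$ & Range of $M$ & Inequality & Source & Bound at the ends & $\frac59R_D$ at the ends\\ \hline
2 & $[0,\,0.5]$ & $R+2M\ge2$ & \eqref{eq:cutset}, $s=2$ & $2,\ 1$ & $1.112,\ 0.730$\\
2 & $[0.5,\,10/9]$ & $2R+M\ge2$ & \eqref{eq:cutset}, $s=1$ & $0.75,\ 4/9$ & $0.730,\ 4/9$\\ \hline
3 & $[0,\,1.5]$ & $R+M\ge2$ & \eqref{eq:ymaline}, $s=2$, $a=1$ & $2,\ 0.5$ & $1.667,\ 0.487$\\
3 & $[1.5,\,5/3]$ & $3R+M\ge3$ & \eqref{eq:cutset}, $s=1$ & $0.5,\ 4/9$ & $0.487,\ 4/9$\\ \hline
4 & $[0,\,0.5]$ & $R+4M\ge4$ & \eqref{eq:cutset}, $s=4$ & $4,\ 2$ & $2.223,\ 1.610$\\
4 & $[0.5,\,1.8]$ & $4R+3M\ge8$ & \eqref{eq:ymaline}, $s=2$, $a=1$ & $1.625,\ 0.65$ & $1.610,\ 0.617$\\
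4 & $[1.8,\,20/9]$ & $12R+4M\ge15$ & \eqref{eq:one}, $n=4$, $p=4$ & $0.65,\ 0.509$ & $0.617,\ 4/9$\\ \hline
5 & $[1.5,\,2.25]$ & $5R+3M\ge10$ & \eqref{eq:ymaline}, $s=2$, $a=1$ & $1.1,\ 0.65$ & $1.079,\ 0.645$\\
5 & $[2.25,\,25/9]$ & $12R+4M\ge17$ & \eqref{eq:one}, $n=4$, $p=4$ & $0.666,\ 0.490$ & $0.645,\ 4/9$\\ \hline
6 & $[1.5,\,2.8]$ & $22R+14M\ge53$ & \eqref{eq:two}, $n=4$ & $1.454,\ 0.627$ & $1.371,\ 0.621$\\
6 & $[2.8,\,10/3]$ & $16R+5M\ge24$ & \eqref{eq:one}, $n=4$, $p=5$ & $0.625,\ 0.458$ & $0.621,\ 4/9$\\ \hline
7 & $[1.5,\,2]$ & $22R+14M\ge58$ & \eqref{eq:two}, $n=4$ & $1.681,\ 1.363$ & $1.661,\ 1.258$\\
7 & $[2,\,3.2]$ & $30R+15M\ge69$ & \eqref{eq:two}, $n=5$ & $1.3,\ 0.7$ & $1.258,\ 0.651$\\
7 & $[3.2,\,35/9]$ & $25R+6M\ge36$ & \eqref{eq:one}, $n=5$, $p=6$ & $0.672,\ 0.506$ & $0.651,\ 4/9$\\ \hline
8 & $[1.5,\,2]$ & $2R+2M\ge7$ & \eqref{eq:ymaline}, $s=4$, $a=1/2$ & $2,\ 1.5$ & $1.951,\ 1.4999$\\
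8 & $[2,\,3.6]$ & $30R+15M\ge75$ & \eqref{eq:two}, $n=5$ & $1.5,\ 0.7$ & $1.4999,\ 0.674$\\
8 & $[3.6,\,40/9]$ & $36R+7M\ge50$ & \eqref{eq:one}, $n=6$, $p=7$ & $0.688,\ 0.524$ & $0.674,\ 4/9$\\ \hline
\end{tabular}
\end{table}

\subsection{Region III: $2\le K<N$ and $\mu\le5/9$}
Here $J=K$, $t=K\mu$ and $R_u=R_C$.

{\it Case 1: $K\le5$.} Use \eqref{eq:ymaline} with $(s,a)=(1,1)$ and $(2,1)$. If $K=4$, also use $(3,\frac23)$, and if $K=5$, also use $(3,1)$. As a function of $\mu$, the rate $\Rs$ then lies above the polygon through
\[
(0,\iota),\quad(\tfrac13,1),\quad(\tfrac12,\tfrac12),\quad(1,0),
\]
where $\iota=2,2,\frac83,3$ for $K=2,3,4,5$. At these four values of $\mu$, the rate $R_C$ is at most $K$, $\frac43$, $\frac34$ and $0$. The ratio is therefore at most $5/3$.

{\it Case 2: $K\in\{6,7\}$, or $K\ge8$ and $t\le4$.} For $K\ge6$ we have
\begin{align*}
L_1(0)&\ge0.6K-0.212\ge\tfrac59K,\\
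L_1(2)=L_2(2)&\ge0.2K-0.444\ge\tfrac59\cdot\tfrac{K-2}3,\\
L_2(3)&\ge0.16K-0.484\ge\tfrac59\cdot\tfrac{K-3}4 .
\end{align*}
For $K\ge8$ we also have $L_2(4)\ge0.12K-0.502\ge\frac59\cdot\frac{K-4}5$. This settles $t\le3$ for $K\ge6$, and $t\le4$ for $K\ge8$. If $K\le7$ and $t\ge3$, then convexity gives $R_C\le(K-t)/4\le\frac74(1-\mu)\le\frac74\Rs$.

{\it Case 3: $K\ge8$ and $t\ge4$.} Apply Claim \ref{clm:group} with $\alpha=\lceil N/K\rceil$. We have $\alpha/N<2/K$ and $\alpha K'/N\le1+(\alpha-1)/N<1+1/K$. Also, $K'\mu\ge M/\alpha>t/2\ge2$. Hence \eqref{eq:main2} gives
\[
\Rs\ge\frac{N}{\alpha K'}\cdot\frac{K'(1-\mu)}{0.79\,(2K'\mu+1)}\ge\frac{K-t}{1.58\,(t+1+\mu)} .
\]
With $n=\lfloor t\rfloor+1\ge5$, the $n$-th piece of \eqref{eq:RC} can be written as
\[
R_C=\frac{K-t}{t+1}\Bigl(1+\frac{K+1}{K-t}\cdot\frac{(t-n+1)(n-t)}{n(n+1)}\Bigr)\le\frac{K-t}{t+1}\Bigl(1+\frac{81}{32}\cdot\frac1{120}\Bigr).
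\]
Since $\mu/(t+1)\le1/9$, we obtain $R_C/\Rs\le1.58\cdot\frac{10}9\cdot1.022<1.8$. This completes the proof.
\end{IEEEproof}

\section{Lower bounds on restricted variants of the coded caching problem}
\label{sec:variants}
The loss in Theorem \ref{thm:main} comes from caches that mix different files. In this section we consider three classes of schemes for which there is no loss. The scheme of \cite{mn} belongs to all three.

\subsection{Separable placement and local delivery}
We call a placement {\it separable} if $Z_k=(Z_{k,1},\dots,Z_{k,N})$, where $Z_{k,j}$ is an arbitrary function of $W_j$. This includes uncoded placement and erasure coding within files. We call a delivery {\it local} if each $X_d$ is a function of $W_{d_1},\dots,W_{d_K}$ alone.

\begin{theorem}
\label{thm:local}
For every $0\le M\le N$, the optimal rate equals $R_C(M)$ in each of the following settings.
\begin{itemize}
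\item[(a)] The placement is separable, the delivery is arbitrary, and $N\ge K$.
\item[(b)] The placement is arbitrary, the delivery is local, and $N\ge K(K+1)/2$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Consider a profile that satisfies the hypothesis of Lemma \ref{lem:slide}, and put $\mu_j=I(Z_1;W_j|W_{[j-1]})$. For $m\le K$ we have $h(0,m)=K-m$ and $h(1,m)=K-m-\sum_{j=m+1}^K\mu_j$. So \eqref{eq:slide} with $s=0$ and $n\in[K]$ reads
\begin{equation}
\label{eq:exact}
\binom{n+1}2R\ge nK-\binom n2-\sum_{j=1}^Kj\mu_j .
\end{equation}
In view of \eqref{eq:RC}, it remains to show that the last sum is at most $\binom{K+1}2\mu$.

(a) For a separable placement, $I(Z_k;W_j|W_B)=H(Z_{k,j})$ whenever $j\notin B$, and $\sum_jH(Z_{k,j})=H(Z_k)$. The profile of Claim \ref{clm:profile} therefore has $I(Z_k;W_j|W_B)\le\mu$ whenever $j\notin B$. Conditioning it on $W_{K+1},\dots,W_N$ gives a profile with $K$ files in which every $\mu_j$ is at most $\mu$. Apply \eqref{eq:exact} to this profile.

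(b) For a local delivery, the profile of Claim \ref{clm:profile} satisfies the hypothesis of Lemma \ref{lem:slide}. By symmetry, $0\le\mu_1\le\dots\le\mu_N$, and $\sum_{j=1}^N\mu_j\le M$. It thus suffices to prove that
\[
\sum_{j=1}^Kj\mu_j\le\binom{K+1}2\frac1N\sum_{j=1}^N\mu_j
\]
for nonnegative nondecreasing sequences. By linearity we may take $\mu_j=1$ for $j\ge\ell$ and $\mu_j=0$ otherwise. For $\ell>K$ the left side is zero. For $\ell\le K$ the inequality is equivalent to $\binom\ell2\ge\binom{K+1}2\frac{\ell-1}N$, which holds because $N\ge\binom{K+1}2$ and $\binom\ell2\ge\ell-1$.
\end{IEEEproof}

\subsection{Linear placement}
Now let the files be uniform vectors over a finite field, and let each cache be a linear function of the whole library. The signals and the decoders remain arbitrary. Write $R_{\rm lin}(M)$ for the optimal rate in this class.

\begin{theorem}
\label{thm:linear}
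Let $N\ge K$ and $N'=N-K+1$. For every $n\in[K]$,
\begin{equation}
\label{eq:linear}
\binom{n+1}2R_{\rm lin}(M)\ge nK-\binom n2-\binom{K+1}2\frac{M}{N'} .
\end{equation}
Consequently, $0\le R_C(M)-R_{\rm lin}(M)\le\binom{K+1}2\frac{K-1}{N-K+1}$ for all $0\le M\le N$.
\end{theorem}

Comparing \eqref{eq:linear} with \eqref{eq:RC}, linear placement on $N$ files does no better than the scheme of \cite{mn} on $N-K+1$ files with the same memory.

We identify a linear function of the library with the space of linear forms that it determines. The caches and the files then become subspaces of $\calL=W_1\oplus\dots\oplus W_N$. Dimensions and entropies are measured in files, so that $H(U|T)=\dim(U+T)-\dim T$ for subspaces $U$ and $T$. The next lemma lets us replace a nonlinear signal by subspaces. It is an entropy inequality of discrete Brascamp--Lieb type (cf.\ \cite{cdksy}), and we prove it in the Appendix by a standard principal partition argument.

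\begin{lemma}
\label{lem:BL}
Let $V\subseteq V^+$ and $U_1,\dots,U_j$ be subspaces of $\calL$, and let $s\ge0$. Put $\Phi(T)=\sum_kH(U_k|T)+s\dim T$. For any function $X$ of the library,
\[
\sum_{k=1}^j\bigl[I(X;U_k|V)-I(X;U_k|V^+)\bigr]-s\,I(X;V^+|V)\ \le\ \Phi(V)-\min_{T\supseteq V}\Phi(T).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:linear}]
Fix a scheme of rate $R$, and let $\epsilon$ bound all the entropies $H(W_{d_k}|X_d,Z_k)$. By Fano's inequality, $\epsilon$ can be made arbitrarily small. For $j\in[K]$, an integer $s\ge0$, and $A,B\subseteq[N]$, define
\begin{align*}
\Phi_{j,s}(T,A)&=\sum_{k<j}H(Z_k|T)+H(Z_j,W_A|T)+s\dim T,\\
\Theta_{j,s}(B,A)&=\min_{T\supseteq W_B}\Phi_{j,s}(T,A).
\end{align*}
We also set $\Theta_{0,s}(B,\emptyset)=s|B|$. Since
\[
\Phi_{j,s}(T,A)=\sum_{k<j}\dim(T+Z_k)+\dim(T+Z_j+W_A)-(j-s)\dim T,
\]
this function is submodular:
\[
\Phi_{j,s}(T+T',A\cup A')+\Phi_{j,s}(T\cap T',A\cap A')\le\Phi_{j,s}(T,A)+\Phi_{j,s}(T',A').
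\]
Applying this to minimizers shows that $\Theta_{j,s}$ is submodular in the pair of sets $(B,A)$.

{\it Step 1: a single demand.} Fix $s\ge1$ and a demand $d$ with distinct entries. Write $X=X_d$ and $B_j=\{d_1,\dots,d_{j-1}\}$. We choose subspaces $V_1\subseteq\dots\subseteq V_K$ such that $V_j$ minimizes $\Phi_{j,s}(\cdot,\emptyset)$ among the subspaces containing $W_{B_j}$.

To see that this is possible, suppose that $V_j$ has been chosen, and let $V'$ be any minimizer for $j+1$. By submodularity and the minimality of $V_j$, we have $\Phi_{j,s}(V_j+V',\emptyset)\le\Phi_{j,s}(V',\emptyset)$. Also, $H(Z_{j+1}|V_j+V')\le H(Z_{j+1}|V')$. Hence $V_{j+1}=V_j+V'$ is a minimizer as well.

Put $V_{K+1}=\calL$, and for $0\le j\le K$ let
\[
Q_j=s\,I(X;V_{j+1})+\sum_{k\le j}I(X;Z_k|V_{j+1}).
\]
Then $Q_0\ge0$ and $Q_K\le sR$. Fix $j\in[K]$, and take $U_k=Z_k$ for $k<j$ and $U_j=Z_j+W_{d_j}$. Since $W_{d_j}\subseteq V_{j+1}$,
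\[
Q_j-Q_{j-1}=I(X;U_j|V_j)+s\,I(X;V_{j+1}|V_j)-\sum_{k\le j}\bigl[I(X;U_k|V_j)-I(X;U_k|V_{j+1})\bigr].
\]
Because user $j$ decodes, $I(X;U_j|V_j)\ge H(W_{d_j}|Z_j,V_j)-\epsilon$. By Lemma \ref{lem:BL}, the remaining terms add up to at least $\Theta_{j,s}(B_j,\{d_j\})-\Phi_{j,s}(V_j,\{d_j\})$. Moreover, $\Phi_{j,s}(V_j,\{d_j\})=\Theta_{j,s}(B_j,\emptyset)+H(W_{d_j}|Z_j,V_j)$. Summing over $j$, we get
\begin{equation}
\label{eq:step1}
sR+K\epsilon\ge\sum_{j=1}^K\bigl[\Theta_{j,s}(B_j,\{d_j\})-\Theta_{j,s}(B_j,\emptyset)\bigr].
\end{equation}

{\it Step 2: averaging over demands.} By submodularity, the $j$-th term of \eqref{eq:step1} does not increase when $B_j$ is enlarged to $B=\{d_k:k\ne j\}$. Choose $d$ uniformly among the demands with distinct entries. Then $B$ is a uniform $(K-1)$-subset of $[N]$, and $d_j$ is uniform among the other $N'$ files. Submodularity gives
\[
\sum_{i\notin B}\bigl[\Theta_{j,s}(B,\{i\})-\Theta_{j,s}(B,\emptyset)\bigr]\ge\Theta_{j,s}(B,[N]\setminus B)-\Theta_{j,s}(B,\emptyset).
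\]
For $T\supseteq W_B$ we have $H(Z_j,W_{[N]\setminus B}|T)=N-\dim T$, and so
\[
\Theta_{j,s}(B,[N]\setminus B)=N+\Theta_{j-1,s-1}(B,\emptyset).
\]
Let $\theta_{j,s}$ be the average of $\Theta_{j,s}(B,\emptyset)-s(K-1)$ over $B$. We obtain
\begin{equation}
\label{eq:step2}
N'(sR+K\epsilon)\ge\sum_{j=1}^K\bigl(N'+\theta_{j-1,s-1}-\theta_{j,s}\bigr).
\end{equation}

{\it Step 3: summing over $s$.} All the $\theta_{j,s}$ are nonnegative. The choices $T=W_B$ and $T=\calL$ show that $\theta_{j,s}\le jM$ and $\theta_{j,s}\le sN'$. Add \eqref{eq:step2} over $s=1,\dots,n$. Every term $-\theta_{j,s}$ with $j<K$ and $s<n$ cancels, and therefore
\begin{align*}
N'\Bigl(\binom{n+1}2R+nK\epsilon\Bigr)&\ge nKN'-\sum_{s=1}^{n-1}\theta_{K,s}-\sum_{j=1}^K\theta_{j,n}\\
&\ge nKN'-\binom n2N'-\binom{K+1}2M .
\end{align*}
Letting $\epsilon\to0$ proves \eqref{eq:linear}. The last assertion follows from \eqref{eq:RC} and $M/N'-M/N\le(K-1)/N'$.
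\end{IEEEproof}

For linear placement, the factor $3/2$ of Corollary \ref{cor:32} disappears, whatever the relative size of $N$ and $K$.
\begin{corollary}
Along any sequence of parameters with $\mu\to0$ and $t\to\infty$, we have $R_u/R_{\rm lin}\to1$.
\end{corollary}
\begin{IEEEproof}
Note that $M\ge t\to\infty$. Apply Theorem \ref{thm:linear} to $K'=\min(K,\lfloor N/\sqrt M\rfloor)$ users, with $N'=N-K'+1$. A convex function lies below its chords, so \eqref{eq:linear} gives $R_{\rm lin}\ge(K'-t')/(t'+1)$, where $t'=K'M/N'$. This equals $(N'-M)/(M+N'/K')=(1-o(1))/\mu$. The scheme of \cite{yma1} has uncoded placement, so $R_{\rm lin}\le R_u\le1/\mu$.
\end{IEEEproof}

\section{Comparison with existing results}
\label{sec:comparison}
\subsection{Comparison with the lower bound of \cite{gr}}
Theorem \ref{thm:gap} replaces the factor $4$ of \cite{gr} by $9/5$. For $K\le N$ the two results refer to the same achievable rate. For $K>N$ we use, as \cite{yma2} does, the better rate $R_u$. The authors of \cite{gr} list $6R+3M\ge8$, found by computer for $N=K=3$ (see \cite{tian}), among the inequalities that their labeling method cannot produce. It is the case $N=n=p=3$ of \eqref{eq:one}.

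\subsection{Comparison with the lower bounds of \cite{yma2}}
The points \eqref{eq:points} with $\ell=1$ have $\mu=1/s$ and rate $(s-1)/2$. At the same memory, $R_u$ tends to $s-1$ as $N$ and $K$ grow. Lemma \ref{lem:yma} alone therefore cannot give a gap below two. In the same limit, our bounds give $\frac23s-\frac34$ for arbitrary schemes and $s-1$ for linear placement. For a finite example, take $N=K=100$ and $M=10$. Lemma \ref{lem:yma} gives at most $4.5$, while \eqref{eq:main2} gives $5.42$ and $R_C=90/11\approx8.18$.

The second bound of \cite{yma2} needs no assumption on the scheme, but it reaches only about half of the pieces of \eqref{eq:RC}. Theorems \ref{thm:local} and \ref{thm:linear} reach every piece for every $K$, within their classes.

\subsection{Comparison with exact results for special cases}
Theorem \ref{thm:local}(a) extends the optimality of $R_C$ under uncoded placement \cite{wtp,yma1} to arbitrary coding within files. Some hypothesis is needed when the library is small, since mixing files beats $R_C$ already for $N=K=2$ \cite{mn}. For $N=K$, the choice $n=p=N$ in \eqref{eq:one} gives $R\ge\frac{N+1}N-\frac M{N-1}$. This is the line known to be optimal for $N-1-\frac1N\le M\le N-1$ (see \cite[Table~I]{krj}).

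\section{Conclusions and Future Work}
\label{sec:conclusions}
We have shown that sliding the demands along the library leads to lower bounds that go past the factor of two. The gap for arbitrary schemes is at most $9/5$, and it is asymptotically at most $3/2$ when $\mu\to0$ and $t\to\infty$. For a large library it vanishes under separable placement, local delivery or linear placement.

The main open question is whether $R_C$ is optimal among all schemes as $N\to\infty$ when $K\ge6$. Our results narrow the search for a counterexample. For fixed $K$, a family of schemes that beats $R_C$ by a fixed amount for arbitrarily large $N$ must have caches that are nonlinear and that mix different files. Its signals must also depend on files that no user has requested. It would be interesting as well to exploit more than $N$ users when $K>N$, which our bounds do not do.

\appendices
\section{Proof of \eqref{eq:main2} in Theorem \ref{thm:main}}
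Take $\gamma_s=g_s$ in \eqref{eq:U}. We show by backward induction that, whenever $g_s>0$,
\begin{equation}
\label{eq:barrier}
g_s\le M+1-\lambda+\lambda\rho_s+2\lambda M(E_s-1).
\end{equation}
For $s=0$ this reads $N-M\le\lambda(2M+1)R$, which is \eqref{eq:main2}.

Suppose that \eqref{eq:barrier} fails at some $s\le N$ with $g_s>0$. We drop the index $s$ and use primes for the index $s+1$. There is a number $e>E-1\ge0$ such that
\[
g=M+1-\lambda+\lambda\rho+2\lambda Me .
\]
Put $x=\eta/M$. Then $0<x\le2/3$ if $\lambda=0.8$, and $0<x\le1/2$ if $\lambda=0.79$. By \eqref{eq:U} we have $\rho'=\rho-\eta\le(E-1)\eta$, so we can write $\rho'=\zeta e\eta$ with $0\le\zeta\le1$. Now
\begin{equation}
\label{eq:gprime}
g'=g-M-\eta=(1-\lambda)(1-\eta)+\lambda\rho'+2\lambda Me\ \ge\ \lambda eM(2+\zeta x)>0 .
\end{equation}
Since $g_{N+1}\le0$, it follows that $s<N$. It also follows that $\rho'\ge\eta'>0$ and $E'\ge1$. We shall show that \eqref{eq:barrier} fails at $s+1$, which is the desired contradiction.

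{\it Step 1: an upper bound on $E'$.} By \eqref{eq:U}, we have $U'\le g^2(E-1)/\rho-g'<g^2e/\rho-g'$. Hence
\[
E'=\frac{\rho'U'}{g'^2}<\frac{\zeta e^2}{1+\zeta e}\Bigl(1+\frac{M(1+x)}{g'}\Bigr)^2-\frac{\zeta e\eta}{g'} .
\]
The right side is a convex function of $1/g'$. By \eqref{eq:gprime}, it is at most the larger of its values at $1/g'=0$ and at $g'=\lambda eM(2+\zeta x)$. The first of these values is at most $e$. With
\[
a_\zeta=\frac{1+x}{\lambda(2+\zeta x)},\qquad c_\zeta=\frac{x}{\lambda(2+\zeta x)},
\]
the second is
\[
\Psi(\zeta)=\frac{\zeta(e+a_\zeta)^2}{1+\zeta e}-\zeta c_\zeta=e+\zeta(a_\zeta^2-c_\zeta)-\frac{e(1-\zeta a_\zeta)^2}{1+\zeta e}.
\]

We claim that $\Psi$ is nondecreasing on $[0,1]$. The variable $w=\zeta/(2+\zeta x)$ increases from $0$ to $1/(2+x)$. We have $\zeta a_\zeta=(1+x)w/\lambda\le a_1<1$, so the last fraction in $\Psi$ decreases. Furthermore,
\[
\zeta(a_\zeta^2-c_\zeta)=\frac{(1+x)^2w(1-xw)}{2\lambda^2}-\frac{xw}\lambda .
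\]
The derivative of this expression in $w$ is at least
\[
\frac{(1+x)^2(2-x)-2\lambda x(2+x)}{2\lambda^2(2+x)}\ \ge\ \frac{2-0.2x-1.6x^2-x^3}{2\lambda^2(2+x)}\ >\ 0 .
\]
This proves the claim.

Put $b=1-a_1\in(0,3/8]$ and $D=2-1/\lambda\in(0.73,0.75]$. Since $2a_1-c_1=1/\lambda$, we find that $\Psi(1)=1+e-\delta$, where
\[
\delta=D-\frac{b^2}{1+e}\in(0,1).
\]
In particular $\Psi(1)\ge e$, and we conclude that
\begin{equation}
\label{eq:Eprime}
1\le E'<1+e-\delta .
\end{equation}

{\it Step 2: a lower bound on $\delta$.} Let $\delta_0=(1+(1-\lambda)x)/(2\lambda)$. We claim that
\begin{equation}
\label{eq:cond}
b^2\le(D-\delta_0)(1+\delta_0).
\end{equation}
The function $b=1-\frac1\lambda+\frac1{\lambda(2+x)}$ is positive and convex in $x$, so $b^2$ is convex. The right side of \eqref{eq:cond} is concave in $x$. It is therefore enough to check the ends of the range of $x$:
\[
\begin{array}{c|c|c|c}
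\lambda & x & b^2 & (D-\delta_0)(1+\delta_0)\\ \hline
0.8 & 0 & <0.141 & >0.203\\
0.8 & 2/3 & <0.048 & >0.071\\
0.79 & 0 & <0.135 & >0.165\\
0.79 & 1/2 & <0.058 & >0.059
\end{array}
\]
By \eqref{eq:Eprime} we have $e>\delta$. Together with \eqref{eq:cond}, this gives
\[
\delta+\frac{b^2}{1+\delta}\ \ge\ D\ \ge\ \delta_0+\frac{b^2}{1+\delta_0}.
\]
The map $z\mapsto z+b^2/(1+z)$ is increasing for $z\ge0$, so $\delta\ge\delta_0$.

{\it Step 3: the next index.} Since $2\lambda M\delta_0=M+(1-\lambda)\eta$, we have
\[
g'=M+1-\lambda+\lambda\rho'+2\lambda M(e-\delta_0).
\]
By Step 2 and \eqref{eq:Eprime}, $e-\delta_0\ge e-\delta>E'-1$. Thus \eqref{eq:barrier} fails at $s+1$, as claimed. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:BL}}
Let $f(T)=I(X;T)=\dim T-H(T|X)$. The function $H(T|X)$ is submodular on subspaces and the dimension is modular, so
\[
f(T+T')+f(T\cap T')\ge f(T)+f(T').
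\]
Also, $0\le f(T')-f(T)\le\dim T'-\dim T$ whenever $T\subseteq T'$. Put $U_k'=(U_k+V)\cap V^+$. The displayed inequality, applied to $U_k+V$ and $V^+$, gives
\[
I(X;U_k|V)-I(X;U_k|V^+)\le f(U_k')-f(V).
\]

Build a chain $V=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_m=V^+$ as follows. Given $T_{i-1}$, let $T_i$ maximize the slope
\[
\frac{f(T)-f(T_{i-1})}{\dim T-\dim T_{i-1}}
\]
over $T_{i-1}\subsetneq T\subseteq V^+$, and call the maximum $\kappa_i$. Then $1\ge\kappa_1\ge\dots\ge\kappa_m\ge\kappa_{m+1}:=0$. Indeed, if $\kappa_{i+1}>\kappa_i$, then $T_{i+1}$ would have had a larger slope than $T_i$ at step $i$.

For any subspace $U$ with $V\subseteq U\subseteq V^+$,
\begin{align*}
f(U\cap T_i)-f(U\cap T_{i-1})&\le f\bigl((U\cap T_i)+T_{i-1}\bigr)-f(T_{i-1})\\
&\le\kappa_i\bigl(\dim(U\cap T_i)-\dim(U\cap T_{i-1})\bigr).
\end{align*}
Summation by parts yields
\[
f(U)-f(V)\le\sum_{i=1}^m(\kappa_i-\kappa_{i+1})\bigl(\dim(U\cap T_i)-\dim V\bigr),
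\]
with equality when $U=V^+$. Finally, $\dim(U_k'\cap T_i)-\dim V=H(U_k|V)-H(U_k|T_i)$. The left side of the lemma is therefore at most
\[
\sum_{i=1}^m(\kappa_i-\kappa_{i+1})\bigl[\Phi(V)-\Phi(T_i)\bigr].
\]
The weights are nonnegative and add up to at most one. Each bracket is at most the nonnegative number $\Phi(V)-\min_{T\supseteq V}\Phi(T)$, and the lemma follows. \hfill$\blacksquare$

\end{document}
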